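\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Recovering elastic subdomains with strain-gradient interfaces: a short proof by the minimum energy principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granados, Marzuola and Rodriguez showed that, in antiplane shear, the Dirichlet-to-Neumann map determines an inclusion bounded by a strain-gradient interface, together with its shear and interface parameters. We give a short, self-contained proof based on the principle of minimum energy. A trial displacement that is constant on the inclusion stores no energy in the interface, and this reduces the shape problem to a statement about harmonic functions. No factorization, adjoint problem or pseudodifferential calculus is needed. The proof yields the original two-point sampling criterion. It also recovers the shape for every positive shear modulus, where the earlier argument required a lower bound.
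\end{abstract}
\maketitle

\section{\bf Introduction}

This paper concerns the following question from nondestructive testing, posed by Granados, Marzuola and Rodriguez \cite{GMR}.
\begin{itemize}
\item \textbf{Problem}: A known elastic body contains an unknown inclusion, bonded to it along a thin interface whose energy depends on the surface strain and its gradient. From displacements and forces on the outer boundary, find the inclusion and the elastic constants of the inclusion and the interface.
\end{itemize}
They solved the problem for antiplane shear. Our purpose is to give a simpler proof of their theorem.

\subsection{The field equations and the inverse problem}
Let $\Om\subset\R^2$ be a bounded smooth domain, and let $D$ be a domain with $\overline D\subset\Om$. As in \cite[Sections 2 and 3]{GMR}, the interface $\p D$ is a smooth simple closed curve, parameterized by arclength $s$. The shear modulus is $1$ outside $D$ and $\mu>0$ inside. The interface has modulus $\mu_s>0$ and length scale $\ell_s>0$. A boundary displacement $f$ produces the displacement $u\in H^1(\Om)$ that solves
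\begin{equation}\label{bvp}
\begin{cases}
\Delta u=0 & \text{in } \Om\setminus\p D,\\
\p_\nu u^+-\mu\,\p_\nu u^-=\mathscr B u:=\mu_s\ell_s^2\,\p_s^4u-\mu_s\,\p_s^2u & \text{on } \p D,\\
u=f & \text{on } \p\Om.
\end{cases}
\end{equation}
Here $\nu$ is the outward normal, and $+$ and $-$ mark traces from outside and inside $D$. Let $u_0$ be the harmonic function in $\Om$ with boundary values $f$. The Dirichlet-to-Neumann (DtN) maps with and without the inclusion are $\Lambda f=\p_\nu u|_{\p\Om}$ and $\Lambda_0f=\p_\nu u_0|_{\p\Om}$.

We prove the main theorem of \cite{GMR} in the following form.

\begin{theorem}\label{main}
Let $\Om$ and $D$ be as above, and let $\mu,\mu_s,\ell_s$ be any positive numbers.
\begin{enumerate}
\item The map $\Lambda$ determines $\mu$, $\mu_s$ and $\ell_s$.
\item The operator $\Lambda-\Lambda_0$ determines $D$, through a test that does not involve $\mu$, $\mu_s$ or $\ell_s$.
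\end{enumerate}
\end{theorem}

The detailed form of the first part is Theorem \ref{parameters}. The second part has two detailed forms. Theorem \ref{discs} tests whether a disc lies in $D$, and it holds for all positive parameters. Theorem \ref{sampling} is the two-point sampling criterion of \cite[Theorem 5.3]{GMR}. That criterion is proved in \cite{GMR} for $\mu$ above a threshold $\mu_0\in(0,1)$, and we prove it for $\mu>\mu_*$, where $\mu_*\le\mu_0$.

\subsection{Qualitative reconstruction methods}
The proof in \cite{GMR} follows the factorization method of Kirsch \cite{Kirsch,KG} and Br\"uhl \cite{Bruhl}, in the regularized form of Harris \cite{Harris}; see \cite{GHL} for second-order interfaces. It factors $\Lambda-\Lambda_0$ through $H^{7/2}(\p D)$. This requires higher regularity on the interface, a Fredholm theory for an adjoint problem with data in $H^{-7/2}(\p D)$, the pseudodifferential structure of the DtN map $\Lambda_D$ of $D$, and a range identity. The parameters are then found from a density theorem for the traces of solutions. We know of no other proof.

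We replace these steps by the estimate
\begin{equation}\label{idea}
\langle(\Lambda-\Lambda_0)f,f\rangle\asymp\int_D|\nabla u_0|^2\,dx,
\end{equation}
in which the interface energy no longer appears. The upper bound comes from a trial displacement that is constant on $D$. The lower bound holds for all $f$ if $\mu>\mu_*$. For arbitrary $\mu>0$ it holds once the first few Fourier coefficients of $u|_{\p D}$ vanish. The same finitely many constraints separate the three parameters.

The tools come from impedance tomography. The closest earlier argument is Harrach's derivation of the factorization method from two-sided energy estimates \cite{Harrach}. Such estimates go back to \cite{KSS,Ikehata}, and versions for perfectly conducting inclusions appear in \cite{CDGH}. Our disc test is a monotonicity test in the sense of \cite{TR,HU}, and the idea of imposing it on a subspace of finite codimension is due to Harrach, Pohjola and Salo \cite{HPS}. Lemma \ref{poles} is a variant of their localized potentials (see also \cite{Gebauer}), which we prove with singular solutions in the manner of Isakov \cite{Isakov}. The use of oscillating solutions to identify coefficients goes back to Kohn and Vogelius \cite{KV}. Our contribution is to show that these ideas absorb the fourth-order interface at almost no cost. We use no result of the papers just cited, only textbook facts about harmonic functions, Sobolev spaces and Hilbert spaces.

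\subsection{Outline}
Section \ref{sec:direct} states the minimum principle for \eqref{bvp}, and Section \ref{sec:energy} derives \eqref{idea} from it. The parameters are recovered in Section \ref{sec:parameters} and the shape in Section \ref{sec:shape}. Section \ref{sec:conclusion} concludes.

\section{\bf The Direct Problem}\label{sec:direct}

All functions are real-valued. We write $X=H^{1/2}(\p\Om)$, $\langle\cdot,\cdot\rangle$ for the pairing between $H^{-1/2}(\p\Om)$ and $X$, and $\|\cdot\|_U$ for the norm of $L^2(U)$. The functions $u$ and $u_0$ always correspond to the datum $f\in X$, and constants $C>0$ never depend on $f$. On the Hilbert space
\[
\cH=\{v\in H^1(\Om): v|_{\p D}\in H^2(\p D)\}
\]
define the bounded symmetric forms
\begin{align*}
b(v,\varphi)&=(\mu-1)\int_D\nabla v\cdot\nabla\varphi\,dx+\mu_s\int_{\p D}\bigl(\p_sv\,\p_s\varphi+\ell_s^2\,\p_s^2v\,\p_s^2\varphi\bigr)\,ds,\\
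a(v,\varphi)&=\int_\Om\nabla v\cdot\nabla\varphi\,dx+b(v,\varphi),
\end{align*}
and abbreviate $a(v)=a(v,v)$ and $b(v)=b(v,v)$. Note that $b(v,\cdot)=0$ if $v$ is constant on $D$.

As in \cite{GMR}, a solution of \eqref{bvp} is a function $u\in\cH$ with trace $f$ such that $a(u,\varphi)=0$ for all $\varphi\in\cH_0:=\cH\cap H^1_0(\Om)$. In particular, $u$ is harmonic in $D$. The DtN map is given by
\begin{equation}\label{dtn}
\langle\Lambda f,g\rangle=a(u,\varphi)\quad\text{for any }\varphi\in\cH\text{ with }\varphi|_{\p\Om}=g.
\end{equation}
Indeed, the right side does not depend on the choice of $\varphi$, and for $\varphi$ vanishing near $\overline D$ it is the usual weak normal derivative.

\begin{lemma}\label{direct}
Problem \eqref{bvp} has a unique solution, which depends linearly and continuously on $f$. The map $\Lambda$ is bounded and symmetric, and
\begin{equation}\label{minimum}
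\langle\Lambda f,f\rangle=a(u)=\min\{a(v):v\in\cH,\ v|_{\p\Om}=f\}.
\end{equation}
If $u$ is constant on $D$, then $f$ is constant.
\end{lemma}

\begin{proof}
Since $\mu,\mu_s,\ell_s>0$, the Poincar\'e and trace inequalities show that $a$ is an equivalent inner product on $\cH_0$. By interior estimates for harmonic functions, $f\mapsto u_0$ is bounded from $X$ to $\cH$. The Riesz theorem therefore gives a unique solution $u\in u_0+\cH_0$, which is a bounded linear function of $f$. Taking for $\varphi$ in \eqref{dtn} the solution with datum $g$ shows that $\Lambda$ is bounded and symmetric. The identity $a(u+\varphi)=a(u)+a(\varphi)$ for $\varphi\in\cH_0$ gives \eqref{minimum}. Finally, if $u$ is constant on $D$, then $b(u,\cdot)=0$. Thus $u$ is harmonic in all of $\Om$, and it is constant by analyticity.
\end{proof}

\section{\bf Energy Estimates for the Data Operator}\label{sec:energy}

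In this section we estimate the quadratic form
\[
q(f)=\langle(\Lambda-\Lambda_0)f,f\rangle .
\]
We begin by comparing the three terms in $b$. For $v\in\cH$, let $\hat v(n)$, $n\in\mathbb Z$, be the Fourier coefficients of $v|_{\p D}$ with respect to arclength.

\begin{lemma}\label{fourier}
There is a constant $K$, depending only on $D$, such that the following holds for every integer $N\ge1$. If $v\in\cH$ is harmonic in $D$ and $\hat v(n)=0$ for $0<|n|<N$, then
\[
\|\nabla v\|_D^2\le\frac KN\|\p_sv\|_{\p D}^2
\qquad\text{and}\qquad
\|\p_sv\|_{\p D}^2\le\frac KN\|\p_s^2v\|_{\p D}^2 .
\]
\end{lemma}

\begin{proof}
The harmonic extension of $H^{1/2}(\p D)$ into $H^1(D)$ is bounded. Applied to $v-\hat v(0)$, this gives $\|\nabla v\|_D^2\le C\sum|n||\hat v(n)|^2$. By Parseval's identity, $\|\p_sv\|_{\p D}^2$ and $\|\p_s^2v\|_{\p D}^2$ are fixed positive multiples of $\sum n^2|\hat v(n)|^2$ and $\sum n^4|\hat v(n)|^2$. Only indices with $|n|\ge N$ contribute to these three sums.
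\end{proof}

The lemma applies to the solution $u$ whenever $f$ belongs to
\[
X_N=\{f\in X:\hat u(n)=0\text{ for }0<|n|<N\},
\]
which is a subspace of finite codimension in $X$. We also define
\begin{equation}\label{threshold}
\mu_*=1-\inf\frac{\mu_s\|\p_sv\|_{\p D}^2+\mu_s\ell_s^2\|\p_s^2v\|_{\p D}^2}{\|\nabla v\|_D^2},
\end{equation}
where the infimum is over all $v\in\cH$ that are harmonic and nonconstant in $D$. The case $N=1$ of the lemma shows that $\mu_*<1$.

\begin{theorem}\label{energy}
For all positive $\mu,\mu_s,\ell_s$, the following hold.
\begin{enumerate}
\item $q(f)\le C\|\nabla u_0\|_D^2$ for all $f\in X$.
\item If $N\ge2K/\mu_s$, then $q(f)\ge\frac12\|\nabla u_0\|_D^2$ for all $f\in X_N$.
\item If $\mu>\mu_*$, then $q(f)\ge C^{-1}\|\nabla u_0\|_D^2$ for all $f\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v\in\cH$ has trace $f$, then $\|\nabla v\|_\Om^2=\langle\Lambda_0f,f\rangle+\|\nabla(v-u_0)\|_\Om^2$, because $u_0$ is harmonic. Hence \eqref{minimum} becomes
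\begin{equation}\label{key}
q(f)=\min\bigl\{\|\nabla(v-u_0)\|_\Om^2+b(v):v\in\cH,\ v|_{\p\Om}=f\bigr\},
\end{equation}
and the minimum is attained at $v=u$.

Let $\bar u_0$ be the mean of $u_0$ over $D$. By the Sobolev extension theorem, a cutoff and Poincar\'e's inequality, $(u_0-\bar u_0)|_D$ has an extension $w\in H^1_0(\Om)$ with $\|\nabla w\|_\Om^2\le C\|\nabla u_0\|_D^2$. The function $v=u_0-w$ is constant on $D$, so $v\in\cH$ and $b(v)=0$. Inserting it in \eqref{key} proves (1).

Next suppose that $b(u)\ge c\|\nabla u\|_D^2$ with $c>0$. The triangle and Cauchy--Schwarz inequalities, followed by \eqref{key}, give
\[
\|\nabla u_0\|_D^2\le\Bigl(1+\frac1c\Bigr)\bigl(\|\nabla(u-u_0)\|_D^2+c\|\nabla u\|_D^2\bigr)\le\Bigl(1+\frac1c\Bigr)q(f).
\]
In case (2) we may take $c=1$, since Lemma \ref{fourier} gives $\mu_s\|\p_su\|_{\p D}^2\ge2\|\nabla u\|_D^2$. In case (3) we may take $c=\mu-\mu_*$, by \eqref{threshold}.
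\end{proof}

\begin{remark}
The threshold $\mu_0$ in \cite[Theorem 3.3]{GMR} is chosen so that $\mathscr B-(1-\mu)\Lambda_D$ is positive on functions of mean zero whenever $\mu>\mu_0$. The quadratic form of this operator is $b$, evaluated on functions harmonic in $D$. Therefore $\mu_*\le\mu_0$, and part (3) covers the whole range treated there.
\end{remark}

\section{\bf Uniqueness for the Inverse Parameter Problem}\label{sec:parameters}

We now fix $D$ and compare two sets of parameters. The solution for one set serves as a trial displacement for the other.

\begin{theorem}\label{parameters}
For fixed $D$, the map $(\mu,\mu_s,\ell_s)\mapsto\Lambda$ is injective on $(0,\infty)^3$.
\end{theorem}

\begin{proof}
Let $(\tilde\mu,\tilde\mu_s,\tilde\ell_s)\ne(\mu,\mu_s,\ell_s)$ be a second triple, with form $\tilde a$ and DtN map $\tilde\Lambda$. The numbers
\[
d_1=\tilde\mu_s\tilde\ell_s^2-\mu_s\ell_s^2,\qquad d_2=\tilde\mu_s-\mu_s,\qquad d_3=\tilde\mu-\mu
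\]
are not all zero. After exchanging the triples if necessary, the first nonzero one is negative. Define $X_N$ and $u$ using $(\mu,\mu_s,\ell_s)$. Since $X_N$ has infinite dimension, it contains a nonconstant $f$. By \eqref{minimum},
\[
\langle(\tilde\Lambda-\Lambda)f,f\rangle\le\tilde a(u)-a(u)=d_1\|\p_s^2u\|_{\p D}^2+d_2\|\p_su\|_{\p D}^2+d_3\|\nabla u\|_D^2 .
\]
The last of the three squared norms is positive by Lemma \ref{direct}. By Lemma \ref{fourier}, the second and third are each at most $K/N$ times the preceding one. So all three are positive, and for large $N$ the right side has the sign of the first nonzero $d_j$. Hence $\tilde\Lambda\ne\Lambda$.
\end{proof}

\section{\bf The Inverse Shape Problem}\label{sec:shape}

By Theorem \ref{energy}, it remains to see what the quantity $\|\nabla u_0\|_D$ reveals about $D$. If $U\subset\Om$ is open and connected and $z,z_0\in U$, then
\begin{equation}\label{interior}
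|u_0(z)-u_0(z_0)|\le C\|\nabla u_0\|_U\quad\text{for all }f\in X.
\end{equation}
This follows by integrating $\nabla u_0$ along a path in $U$ and using the mean value property. The next lemma is a converse for $U=D$.

\begin{lemma}\label{poles}
Let $z_0\in\Om$, and let $V\subset X$ be a subspace of codimension $m<\infty$. There are at most $m$ points $z\in\Om\setminus(D\cup\{z_0\})$ for which some constant $C_z$ satisfies
\[
|u_0(z)-u_0(z_0)|\le C_z\|\nabla u_0\|_D\quad\text{for all }f\in V.
\]
\end{lemma}

\begin{proof}
Suppose that $z_1,\dots,z_{m+1}$ are distinct such points. For each $j$, the map $\nabla u_0|_D\mapsto u_0(z_j)-u_0(z_0)$, $f\in V$, is a bounded functional on a subspace of $L^2(D)^2$. By the Riesz theorem, there is $F_j\in L^2(D)^2$ such that the linear functional
\[
f\longmapsto u_0(z_j)-u_0(z_0)-\int_DF_j\cdot\nabla u_0\,dx
\]
vanishes on $V$. Since $\dim X/V=m$, these $m+1$ functionals satisfy a linear relation on $X$ with coefficients $c_j$, where we may assume $c_1\ne0$. Put $F=\sum c_jF_j$. For $y\notin\overline\Om$ we may take $u_0=\log|\cdot-y|$ in this relation, which gives
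\begin{equation}\label{logs}
\sum_{j=1}^{m+1}c_j\bigl(\log|z_j-y|-\log|z_0-y|\bigr)=\int_DF(x)\cdot\frac{x-y}{|x-y|^2}\,dx.
\end{equation}
Both sides are harmonic in $y$ on the connected open set $\R^2\setminus(\overline D\cup\{z_0,\dots,z_{m+1}\})$. By analyticity, \eqref{logs} holds throughout that set.

Since $z_1\notin D$, there is a unit vector $e$ such that $y=z_1+te$ has distance at least $t$ from $D$ for all small $t>0$. (Take the outward normal if $z_1\in\p D$, and any $e$ otherwise.) As $t\to0$, the left side of \eqref{logs} equals $c_1\log t+O(1)$. With $R=\operatorname{diam}\Om$, the right side is bounded in absolute value by
\[
\|F\|_D\Bigl(\int_{t\le|x-y|\le R}\frac{dx}{|x-y|^2}\Bigr)^{1/2}=\|F\|_D\sqrt{2\pi\log(R/t)}.
\]
This contradicts $c_1\ne0$.
\end{proof}

Our first characterization of $D$ needs no restriction on the parameters.

\begin{theorem}\label{discs}
An open disc $B\subset\Om$ is contained in $D$ if and only if
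\begin{equation}\label{test}
\langle(\Lambda-\Lambda_0)f,f\rangle\ge\tfrac12\|\nabla u_0\|_B^2
\end{equation}
for all $f$ in some subspace of $X$ of finite codimension.
\end{theorem}

\begin{proof}
If $B\subset D$, then \eqref{test} holds on $X_N$ for large $N$ by Theorem \ref{energy}(2). Conversely, suppose it holds on a subspace $V$ of finite codimension, and fix $z_0\in B$. For each $z\in B$, the estimate \eqref{interior} and Theorem \ref{energy}(1) give
\[
|u_0(z)-u_0(z_0)|^2\le C\|\nabla u_0\|_B^2\le Cq(f)\le C\|\nabla u_0\|_D^2\quad\text{for all }f\in V.
\]
By Lemma \ref{poles}, the set $B\setminus D$ is finite. An open disc that meets $\p D$ or the exterior of $D$ contains infinitely many points not in $D$, so $B\subset D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion is the union of the discs that pass the test of Theorem \ref{discs}, and this test uses only $\Om$ and $\Lambda-\Lambda_0$. This proves (2). Since $\Lambda_0$ is known, $\Lambda$ determines $D$, and (1) follows from Theorem \ref{parameters}.
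\end{proof}

We turn to the sampling criterion, and assume from now on that $\mu>\mu_*$. Let $A$ be the self-adjoint operator on $X$ defined by $(Af,g)_X=\langle(\Lambda-\Lambda_0)f,g\rangle$. By Theorem \ref{energy}, $A\ge0$ and $\|A^{1/2}f\|_X$ is comparable to $\|\nabla u_0\|_D$. The map $f\mapsto\nabla u_0|_D\in L^2(D)^2$ is compact by interior estimates, and its kernel consists of the constants. The same is therefore true of $A^{1/2}$ and of $A$. Thus the orthogonal complement of the constants in $X$ has an orthonormal basis $(f_n)_{n\ge1}$ of eigenvectors of $A$, with eigenvalues $\lambda_n>0$, and
\[
q(f)=\sum_n\lambda_n(f,f_n)_X^2 .
\]

Let $\mathbb G$ be the Dirichlet Green's function of $-\Delta$ in $\Om$. For $z,z_0\in\Om$ put
\[
g_z=\p_\nu\mathbb G(\cdot,z)|_{\p\Om}-\p_\nu\mathbb G(\cdot,z_0)|_{\p\Om},
\qquad\text{so that}\qquad
\langle g_z,f\rangle=u_0(z_0)-u_0(z)
\]
by Green's representation formula. As in \cite{Harris} and \cite[Appendix A]{GMR}, the regularized solution of $(\Lambda-\Lambda_0)f=g_z$ is
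\[
f^z_\alpha=\sum_n\frac{h_\alpha(\lambda_n)}{\lambda_n}\langle g_z,f_n\rangle f_n ,
\]
up to an additive constant, which does not affect $q$. The filters $h_\alpha\ge0$ are uniformly bounded, tend to $1$ pointwise as $\alpha\to0$, and make the series converge in $X$. Spectral cut-off and Tikhonov regularization are examples.

\begin{theorem}\label{sampling}
Let $\mu>\mu_*$. For distinct points $z,z_0\in\Om$,
\[
z,z_0\in D\quad\text{if and only if}\quad\liminf_{\alpha\to0}\,\langle(\Lambda-\Lambda_0)f^z_\alpha,f^z_\alpha\rangle<\infty .
\]
In particular, if $z_0\in D$ is fixed, then $D$ is the set of all $z\in\Om$ for which this lower limit is finite.
\end{theorem}

\begin{proof}
Put $\gamma_n=\langle g_z,f_n\rangle$ and $P=\sum\gamma_n^2/\lambda_n\in[0,\infty]$. Then
\[
q(f^z_\alpha)=\sum_nh_\alpha(\lambda_n)^2\,\frac{\gamma_n^2}{\lambda_n}\longrightarrow P\quad\text{as }\alpha\to0,
\]
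by dominated convergence if $P<\infty$ and by Fatou's lemma otherwise. Since $g_z$ annihilates constants, $\langle g_z,f\rangle=\sum\gamma_n(f,f_n)_X$. We obtain the usual variational form of Picard's criterion (compare \cite{KG}),
\[
P=\sup_{f\text{ nonconstant}}\frac{\langle g_z,f\rangle^2}{q(f)}.
\]
Indeed, the Cauchy--Schwarz inequality bounds each quotient by $P$, and the choices $f=\sum_{n\le M}\gamma_nf_n/\lambda_n$ give the partial sums of $P$. By parts (1) and (3) of Theorem \ref{energy}, $P$ is therefore finite if and only if, for some $C$,
\begin{equation}\label{twopoint}
|u_0(z)-u_0(z_0)|\le C\|\nabla u_0\|_D\quad\text{for all }f\in X.
\end{equation}
If $z,z_0\in D$, this holds by \eqref{interior}. Conversely, if it holds, Lemma \ref{poles} with $V=X$ and $m=0$ gives $z\in D$. By symmetry, $z_0\in D$ as well. For the last assertion it remains only to note that $g_z=0$ when $z=z_0$.
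\end{proof}

\begin{remark}
The convention that $\p D$ is a single curve cannot simply be dropped from the sampling criterion, here or in \cite{GMR}. Let $\Om$ be a disc, $D$ an annulus and $\mu>1$. Then $b(u)\ge(\mu-1)\|\nabla u\|_D^2$, so \eqref{idea} still holds. For $z_0\in D$, the maximum principle on a circle in $D$ gives \eqref{twopoint} at every point $z$ of the hole, and the criterion accepts these points.
\end{remark}

\section{\bf Conclusion}\label{sec:conclusion}

Both parts of the theorem of \cite{GMR} follow from the minimum principle \eqref{minimum}. A displacement that is constant on the inclusion bounds the data from above, whatever the order of the interface operator. For solutions that oscillate along the interface, the surface energy dominates the contrast in shear modulus. This gives the lower bound and separates the parameters. The two-point sampling criterion is proved for $\mu>\mu_*$, which includes the range of \cite{GMR}, while the disc test and the uniqueness of $(D,\mu,\mu_s,\ell_s)$ hold for all positive parameters.

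\end{document}
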